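\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Pb{\mathbb{P}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Gc{\mathcal{G}}
\newcommand\Ec{\mathcal{E}}
\newcommand\comp{\mathrm{c}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\De{\Delta}
\newcommand\sm{\setminus}

\title{Star decompositions via the binomial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\le k<d/2-1$ and $s=\lfloor d/(2k)\rfloor$. By a theorem of Harangi, the edges of the random $d$-regular graph can asymptotically almost surely be split into $k$-stars, with $s+1$ stars centered at each vertex of a given set of the right size and $s$ stars at every other vertex. The original proof maximizes a two-variable entropy function and uses a computer for $d\le 500$. We give a short proof that can be checked by hand. In it the maximization is replaced by a binomial sum.

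The theorem also asserts that all such sets work simultaneously if $k<d/3$ or $k<d/2-2.6\log d$. We prove this apart from six small pairs $(d,k)$, which the original argument does not cover either, and we show that the assertion is false for $(d,k)=(7,2)$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\Gc_{N,d}$ be chosen uniformly among the simple $d$-regular graphs on $\{1,\ldots,N\}$. A \emph{$k$-star decomposition} splits the edges of a graph into groups of size $k$, the edges of each group sharing a vertex called its center. Throughout, $d$ and $k$ are fixed and $N\to\infty$ along the integers with $2k\mid Nd$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$.

Delcourt and Postle \cite{DP} found $3$-star decompositions in $\Gc_{N,4}$. The range $k>d/2$, which is tied to the independence ratio, was studied further in \cite{DGILP,H1}. For $k<d/2$, Delcourt, Greenhill, Isaev, Lidick\'y and Postle \cite{DGILP} obtained a.a.s.~existence when $k$ is odd or $d\ge 2k^2+k$. Harangi \cite{H} then treated every $k<d/2-1$, and also controlled the number of stars at each vertex. Related problems on orientations with two out-degrees were considered recently in \cite{GIL,J}.

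Our purpose is to simplify the proof of Harangi's theorem. Put
\[ s=\left\lfloor \frac{d}{2k}\right\rfloor \quad\text{and}\quad \be=\frac{d}{2k}-s . \]
For a vertex set $A$ of size $\be N$, an \emph{$A$-decomposition} is a $k$-star decomposition in which the vertices of $A$ are centers of $s+1$ stars each and the other vertices are centers of $s$ stars each. Let
\[ \Ec=\big\{ (7,2),\ (10,3),\ (11,3),\ (13,4),\ (16,5),\ (19,6) \big\}. \]

\begin{theorem} \label{thm:main}
Let $2\le k<d/2-1$.
\begin{enumerate}[(a)]
\item For any given set $A$ of size $\be N$, a.a.s.~$\Gc_{N,d}$ has an $A$-decomposition.
\item If $k<d/3$ or $k<d/2-2.6\log d$, and $(d,k)\notin\Ec$, then a.a.s.~$\Gc_{N,d}$ has an $A$-decomposition for \textbf{every} set $A$ of size $\be N$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{H} with one change: the pairs in $\Ec$ are not excluded from (b) there. Some exclusion is necessary.

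\begin{proposition} \label{prop:false}
For $(d,k)=(7,2)$, a.a.s.~there is a set $A$ of size $\be N$ such that $\Gc_{N,7}$ has no $A$-decomposition.
\end{proposition}

The sufficient condition from which (b) is derived in \cite{H} fails at all six pairs (Remark~\ref{rem:six}), so we recover everything that the argument there establishes. We do not decide whether (b) holds for the five pairs of $\Ec$ other than $(7,2)$. Part (a) has no exceptions.

\subsection*{Proof method}
The framework is that of \cite{H}. An orientation theorem reduces the problem to bounds on the edge counts of induced subgraphs, and these are proved by a first moment computation of the kind introduced by Bollob\'as \cite{B}. The difficulty in (a) is that a bad set has two parameters, the sizes of its parts inside and outside $A$. In \cite{H} the resulting exponent is maximized by computer for $d\le500$ and by a series of estimates for $d>500$. Very small sets need a further argument.

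We use instead a tail bound in which each additional edge costs a fixed factor. The sum over one parameter is then a binomial expansion, and the same factor takes care of very small sets. The other parameter cancels, because the large deviation rate and the entropy can be bounded using the same multiple of $-\ga\log\ga$, where $\ga$ is the rescaled size of the set. What remains are elementary inequalities in $d$ and $k$. The tail bound comes from the standard device of exponential tilting; Jafari \cite{J} uses comparison weights of this type in a related count for bisections.

\subsection*{Notations}
We write $U^\comp$ for the complement of a vertex set $U$ and $e[U]$ for the number of edges inside $U$. Logarithms are natural. As in \cite{H}, $h(x)=-x\log x$ with $h(0)=0$, and $H(x)=h(x)+h(1-x)$. We also set
\[ \De=d-2k\ge3, \qquad \theta=\frac{\De}{d}, \qquad m=\be(1-\be). \]

\subsection*{Organization of the paper}
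Section~\ref{sec:conditions} recalls the deterministic criterion, and Section~\ref{sec:subgraphs} gives the tail bound. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:sd}. The calculus is collected in Section~\ref{sec:technical}, which ends with the proof of Proposition~\ref{prop:false}.

\section{A criterion via orientations} \label{sec:conditions}

We use Hakimi's theorem \cite{Hak}. It states that if non-negative integers $a_v$ sum to the number of edges of a graph, then an orientation with in-degrees $a_v$ exists if and only if $e[U]\le\sum_{v\in U}a_v$ for every vertex set $U$. The next lemma is a form of \cite[Lemma 2.1]{H}.

\begin{lemma} \label{lem:criterion}
Let $G$ be a $d$-regular graph on $N$ vertices, and let $|A|=\be N$. Then $G$ has an $A$-decomposition if and only if
\begin{align}
e[U]&\le \big(d-(s+1)k\big)|U|+k|U\sm A| &&\text{whenever } |U|\le\be N, \label{eq:in}\\
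e[U]&\le sk|U|+k|U\cap A| &&\text{whenever } |U|\le(1-\be)N. \label{eq:out}
\end{align}
\end{lemma}
\begin{proof}
Direct the edges of each star away from its center. This shows that an $A$-decomposition exists exactly when there is an orientation with out-degree $b_v=(s+1)k$ for $v\in A$ and $b_v=sk$ for $v\notin A$. These numbers sum to $Nd/2$. By Hakimi's theorem, such an orientation exists if and only if the inequality in \eqref{eq:in} holds for sets of all sizes. Since
\[ e[U]-e[U^\comp]=d|U|-\frac{Nd}{2}=\sum_{v\in U}(d-b_v)-\sum_{v\in U^\comp}b_v , \]
that inequality holds for $U$ if and only if the one in \eqref{eq:out} holds for $U^\comp$.
\end{proof}

If $\be=0$, then both conditions are trivial, so we assume $0<\be<1$ from now on. To treat them together, let $(B,\al)$ be either $(A,\be)$ or $(A^\comp,1-\be)$, and put
\[ t=\al+\theta(1-\al). \]
Then $|B|=\al N$ and $\al(1-\al)=m$. Moreover, $td/2$ is the integer $d-(s+1)k$ in the first case and $sk$ in the second. Thus we have to prove, for both choices, that
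\begin{equation} \label{eq:cond}
e[U]\le\frac{td}{2}|U|+k|U\sm B| \qquad\text{whenever } 0<|U|\le\al N .
\end{equation}

\section{Subgraphs with many edges} \label{sec:subgraphs}

Let $\Gb_{N,d}$ be the multigraph given by a uniform pairing of $Nd$ half-edges, $d$ at each vertex. It is simple with probability bounded away from zero, and conditioned on this it is distributed as $\Gc_{N,d}$; see \cite{W}. We may therefore verify \eqref{eq:cond} in $\Gb_{N,d}$.

For $0<x<t<1$ define
\[ p_2=tx,\qquad p_1=(1-t)x,\qquad p_0=1-(2-t)x . \]
These numbers are positive and $p_2+2p_1+p_0=1$. Set
\begin{align*}
I(x,t)&=2H(x)-h(p_2)-2h(p_1)-h(p_0),\\
\Om(x,t)&=\frac{p_2p_0}{p_1^2}=1+\frac{t-x}{(1-t)^2x},\\
R(x,t)&=\log\frac{p_0}{(1-x)^2}=\log\left(1+\frac{x(t-x)}{(1-x)^2}\right).
\end{align*}
In the notation of \cite{H} we have $I=-2F$. Note that $\Om>1$ and that $x\,\Om(x,t)=tp_0/(1-t)^2$ is decreasing in $x$.

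\begin{lemma} \label{lem:tail}
Let $0<x<t<1$ and $j\ge0$. For any fixed set $U$ of $xN$ vertices of $\Gb_{N,d}$,
\[ \Pb\left(e[U]\ge\frac{td}{2}|U|+j\right)\le\sqrt{2Nd}\;\Om(x,t)^{-j}\exp\left(-\frac{Nd}{2}I(x,t)\right). \]
\end{lemma}
\begin{proof}
By symmetry, we may fix the pairing and replace the half-edges of $U$ by a uniformly random set of $xNd$ half-edges. Give an arbitrary set $S$ of half-edges the weight $\prod_P p_{|S\cap P|}$, where $P$ runs over the pairs. The weights of all sets add up to $1$.

Suppose that $|S|=xNd$ and that $S$ contains $Ndp_2/2+i$ pairs. Then it splits $Ndp_1-2i$ pairs and misses $Ndp_0/2+i$ pairs, so its weight is
\[ \Om^i\exp\big(-NdH(x)+NdI/2\big). \]
Hence at most $\Om^{-j}\exp(NdH(x)-NdI/2)$ such sets have $i\ge j$. Now divide by $\binom{Nd}{xNd}$, using the standard estimate \cite[Chapter 10, Lemma 7]{MS}
\[ \frac{e^{nH(x)}}{\sqrt{2n}}\le\binom{n}{xn}\le e^{nH(x)} . \qedhere \]
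\end{proof}

We need two more facts, both proved in Section~\ref{sec:technical}. Part (i) below plays the role of the monotonicity in \cite[Proposition 3.3(iii)]{H}.

\begin{proposition} \label{prop:I}
\begin{enumerate}[(i)]
\item For $0<x<t<1$,
\[ \frac{\partial}{\partial x}\,\frac{I(x,t)}{x}=-\frac{R(x,t)}{x^2} \qquad\text{and}\qquad \left(\frac{H(x)}{x}\right)'=\frac{\log(1-x)}{x^2}. \]
\item For both choices of $\al$, with $t=\al+\theta(1-\al)$, we have
\[ I(\al,t)=m\int_0^\theta f \quad\text{and}\quad H(\al)=m\int_0^1 f, \quad\text{where } f(z)=\log\left(1+\frac{z}{m(1-z)^2}\right). \]
\end{enumerate}
\end{proposition}

\begin{lemma} \label{lem:entropy}
If $\la\ge\log4$, then $H(u)\le\la h(u)+2e^{-\la}u$ for all $u\in[0,1]$.
\end{lemma}

\section{Decomposing random regular graphs} \label{sec:sd}

Fix one of the two choices of $(B,\al)$. The numbers
\[ J=\frac d2\, I(\al,t)=\frac{dm}{2}\int_0^\theta f \qquad\text{and}\qquad \om=\Om(\al,t)=1+\frac{\theta}{m(1-\theta)^2} \]
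are the same for both choices.

We write the size of a set in \eqref{eq:cond} as $|U|=xN=\ga\al N$, so that $0<\ga\le1$. Then $\Om(x,t)\ge\om/\ga$. Since $td/2$ is an integer, Lemma~\ref{lem:tail} with $kj+1$ in place of $j$ gives, for every integer $j\ge0$,
\begin{equation} \label{eq:tail}
\Pb\left(e[U]>\frac{td}{2}|U|+kj\right)\le\sqrt{2Nd}\;\ga\,\big(\ga\om^{-k}\big)^j\exp\left(-\frac{Nd}{2}I(x,t)\right).
\end{equation}
In both proofs below, the expected number of bad sets of size $\ga\al N$ will be at most $\sqrt{2Nd}\,\ga e^{-\de\ga N}$ for a constant $\de>0$. This suffices, because summing over all sizes $M=\ga\al N$ gives at most
\begin{equation} \label{eq:sum}
\frac{\sqrt{2Nd}}{\al N}\sum_{M\ge1}Me^{-\de M/\al}=O\big(N^{-1/2}\big).
\end{equation}

We begin with part (b). The hypothesis of the next theorem is the \emph{strong condition} of \cite[Theorem 4.1]{H}.

\begin{theorem} \label{thm:strong}
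If $J>H(\be)$, then a.a.s.~$\Gc_{N,d}$ has an $A$-decomposition for every $A$ of size $\be N$.
\end{theorem}
\begin{proof}
For $x\le\al$ we have $(t-x)/(1-x)\ge\theta$. Bernoulli's inequality and $d\theta\ge2$ give
\[ \exp\left(\frac d2R(x,t)\right)\ge1+\frac{d\theta}{2}\cdot\frac{x}{1-x}\ge\frac{1}{1-x}. \]
By Proposition~\ref{prop:I}(i), the function $\big(\frac d2I(x,t)-H(x)\big)/x$ is therefore non-increasing on $(0,\al]$. Thus $\frac d2I(x,t)-H(x)\ge\de\ga$ with $\de=J-H(\be)$.

There are at most $e^{NH(x)}$ sets of size $xN$. By \eqref{eq:tail} with $j=0$ and by \eqref{eq:sum}, a.a.s.~all sets with $|U|\le\al N$ satisfy $e[U]\le td|U|/2$. This implies \eqref{eq:cond} for every $B$.
\end{proof}

Part (b) now follows from the next lemma, proved in Section~\ref{sec:strong}.

\begin{lemma} \label{lem:strong}
Under the assumptions of Theorem~\ref{thm:main}(b) we have $J>H(\be)$.
\end{lemma}

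We turn to part (a). If $s\ge2$, then $k\le d/4$ and $(d,k)\notin\Ec$, so (b) applies. For $s=1$ we use two inequalities, proved in Section~\ref{sec:weak}.

\begin{lemma} \label{lem:weak}
Let $s=1$ and $\la=\log\frac{4}{1-\al}$. Then, for both choices of $\al$,
\begin{enumerate}[(i)]
\item $\frac d2R(x,t)\ge\la x$ for all $0<x\le\al$;
\item $J>m/2+4\om^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) for $s=1$]
By Proposition~\ref{prop:I}(i) and Lemma~\ref{lem:weak}(i), the derivative of $\frac d2I(x,t)/x$ is at most $-\la/x$ on $(0,\al]$. Integrating from $x=\ga\al$ to $\al$ gives
\begin{equation} \label{eq:rate}
\frac d2I(x,t)\ge\ga J+\la\al\,h(\ga).
\end{equation}

Consider the sets $U$ with $|U|=\ga\al N$ and $|U\sm B|=j$. They have $|U\cap B|=u\al N$, where $u=\ga-j/(\al N)$. As $h'\ge-1$ on $(0,1]$, we have $h(u)\le h(\ga)+\ga-u$. Also $2\al e^{-\la}=m/2$. By Lemma~\ref{lem:entropy}, the number of choices for $U\cap B$ is at most
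\begin{equation} \label{eq:count}
e^{\al NH(u)}\le e^{\la j}\exp\Big(N\big(\la\al\,h(\ga)+\ga m/2\big)\Big).
\end{equation}
There are $\binom{(1-\al)N}{j}$ choices for $U\sm B$.

When we combine \eqref{eq:tail}, \eqref{eq:rate} and \eqref{eq:count}, the terms $\la\al\,h(\ga)$ cancel. So the expected number of sets of size $\ga\al N$ that violate \eqref{eq:cond} is at most
\[ \sqrt{2Nd}\;\ga\,e^{-\ga N(J-m/2)}\sum_{j\ge0}\binom{(1-\al)N}{j}\big(e^\la\ga\om^{-k}\big)^j . \]
By the binomial theorem, the sum equals
\[ \left(1+\frac{4\ga\om^{-k}}{1-\al}\right)^{(1-\al)N}\le\exp\big(4\ga N\om^{-k}\big). \]
We obtain the bound $\sqrt{2Nd}\,\ga e^{-\de\ga N}$ with $\de=J-m/2-4\om^{-k}$, which is positive by Lemma~\ref{lem:weak}(ii). Now \eqref{eq:sum} and Lemma~\ref{lem:criterion} finish the proof.
\end{proof}

\section{Computations} \label{sec:technical}

\subsection{Properties of \textit{I}}
We prove Proposition~\ref{prop:I}. The operator $g\mapsto g-xg'=-x^2(g/x)'$ sends $h(cx)$ to $cx$, and sends $h(1-cx)$ to $-\log(1-cx)-cx$. Hence it sends $H$ to $-\log(1-x)$, and $I$ to $\log p_0-2\log(1-x)=R$. This is (i).

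For (ii), note that
\[ I\big(\al,\al+z(1-\al)\big)=2H(\al)-h(\al^2+zm)-2h\big((1-z)m\big)-h\big((1-\al)^2+zm\big). \]
The right-hand side equals $0$ at $z=0$ and $H(\al)$ at $z=1$. Its derivative in $z$ is $m\log\Om\big(\al,\al+z(1-\al)\big)=mf(z)$. \qed

\subsection{Estimating \textit{H}}
We prove Lemma~\ref{lem:entropy}. The function $g(u)=H(u)/u+\la\log u$ satisfies
\[ u^2g'(u)=\log(1-u)+\la u . \]
The right-hand side is concave, vanishes at $0$ with positive slope, and tends to $-\infty$ as $u\to1$. So it has a unique root $u_*\in(0,1)$, and $g$ is maximal there. At $u=1-2e^{-\la}$ its value is $\log2-2\la e^{-\la}$, which is non-negative because $\la\ge\log4$. Thus $1-u_*\le2e^{-\la}$. Using $\log(1-u_*)=-\la u_*$ and $\log u_*\le u_*-1$, we get
\[ g(u_*)=(\la-1)\log u_*+\la(1-u_*)\le1-u_*\le2e^{-\la}. \]
Multiplying $g(u)\le2e^{-\la}$ by $u$ gives the lemma. \qed

\subsection{The strong condition} \label{sec:strong}
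We prove Lemma~\ref{lem:strong}.

\medskip
\noindent\textbf{First case:} $k<d/3$. Let $f_0(z)=2\log\frac{1+z}{1-z}$ be the function $f$ for $m=1/4$. Then $f_0(z)\ge4z$ and $\int_0^1f_0=4\log2$. For general $m$,
\[ f=\log\left(1+\frac{e^{f_0}-1}{4m}\right). \]
Since $4m\le1$, this is a concave function of $f_0$ that vanishes at $0$. Hence $f/f_0$ is non-increasing in $z$, and
\[ \frac{J}{H(\be)}=\frac d2\cdot\frac{\int_0^\theta f}{\int_0^1f}\ge\frac d2\cdot\frac{\int_0^\theta f_0}{\int_0^1f_0}\ge\frac{\De^2}{4d\log2}. \]
(The threshold $\De=2\sqrt{d\log2}$ is the one in Bollob\'as's isoperimetric bound \cite{B}.) As $4\log2<25/9$, we are done unless $9\De^2<25d$.

In that case $k\le\De-1$ gives $9\De^2<25(3\De-2)$, so $\De\le7$. Listing the pairs with $2\le k<\De\le7$ and $9\De^2<25(\De+2k)$, we find the six pairs in $\Ec$, together with $(8,2)$ and $(14,4)$. The pair $(8,2)$ has $\be=0$. For $(14,4)$ we have
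\[ J=7\Big(2H(\tfrac14)-h(\tfrac{9}{14})-2h(\tfrac{3}{28})-h(\tfrac17)\Big)>0.58>0.57>H(\tfrac14)=H(\be). \]

\medskip
\noindent\textbf{Second case:} $k\ge d/3$ and $\De>5.2\log d$. Here $s=1$, $\be\le1/2$ and $\theta=\be/(1+\be)\ge m$. Therefore $f(z)\ge\log(1+z/\theta)$, and
\[ J\ge\frac{dm}{2}\,\theta\,(2\log2-1)=\big(\log2-\tfrac12\big)\De m>m\log d , \]
because $5.2(\log2-\frac12)>1$. On the other hand, $d\ge7$ gives $\De>10$, so $dm=\De(1-\be^2)>7.5>e^2$. Hence
\[ H(\be)=m\log\frac1m+\be^2\log\frac1\be+(1-\be)^2\log\frac{1}{1-\be}\le m\log\frac1m+2m<m\log d . \]
This proves the lemma. \qed

\begin{remark} \label{rem:six}
The strong condition fails on $\Ec$, as the following rounded values show. For $d=13,16,19$ this can also be read from the table in \cite[Section 5.3]{H}.
\[ \begin{array}{c||c|c|c|c|c|c}
(d,k)&(7,2)&(10,3)&(11,3)&(13,4)&(16,5)&(19,6)\\ \hline
J&0.2941&0.3929&0.4502&0.4815&0.5679&0.6535\\
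H(\be)&0.5623&0.6365&0.4506&0.6616&0.6730&0.6792
\end{array} \]
\end{remark}

\subsection{The case of a given set} \label{sec:weak}
We prove Lemma~\ref{lem:weak}. Since $s=1$, we have
\[ \be=\frac{\De}{2k}\ge\frac{3}{2k},\qquad\theta=\frac{\be}{1+\be},\qquad\om=\frac{2}{1-\be}. \]
Both parts use the inequality $\log(1+y)\ge2y/(2+y)$ for $y\ge0$.

\medskip
\noindent\textbf{Part (i).} By this inequality it is enough to show that
\[ d(t-x)\ge\la\big(2(1-x)^2+x(t-x)\big)\qquad\text{for }0\le x\le\al . \]
The left-hand side is linear in $x$ and the right-hand side is convex. So only $x=0$ and $x=\al$ need checking, and these two cases read
\begin{equation} \label{eq:ends}
\la\le\frac{td}{2}\qquad\text{and}\qquad\la\le\frac{\De}{2(1-\al)+\al\theta}.
\end{equation}

For $\al=\be$ the two upper bounds are $\De$ and $\De(1+\be)/(2-\be^2)$. If $\be\le2/3$, then both are at least $\frac32(1+\be)$. This exceeds the convex function $\la=\log\frac{4}{1-\be}$ on $[0,2/3]$, since $\log4<3/2$ and $\log12<5/2$. If $\be>2/3$, then both bounds are at least $\De$, and
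\[ e^\la=4+\frac{4\De}{2k-\De}\le4+4\De<e^\De . \]

For $\al=1-\be$ the two upper bounds in \eqref{eq:ends} are $k$ and $d/(3+\be)$. Both exceed $d/4$, while
\[ \la=\log\frac4\be\le\log\frac{16}{3}+\log\frac k2<\frac74+\left(\frac k2-1\right)\le\frac d4 . \]

\medskip
\noindent\textbf{Part (ii).} We have $f(z)\ge2z/\big(2m(1-z)^2+z\big)$, and the denominator is increasing on $[0,1]$ because $4m\le1$. Replacing it by its value at $\theta$ gives
\[ \int_0^\theta f\ge\frac{\theta^2}{2m(1-\theta)^2+\theta}=\theta\,\frac{\om-1}{\om+1}=\theta\,\frac{1+\be}{3-\be}. \]
Consequently,
\[ \frac Jm\ge\frac\De2\cdot\frac{1+\be}{3-\be}\ge\frac32\cdot\frac{2k+3}{6k-3}=\frac12+\frac{2}{2k-1}. \]
Next, $\big(1-\frac{3}{2k}\big)^{k-1}<\frac25$, since it equals $1/4$ for $k=2$ and is at most $1/e$ for $k\ge3$. Also $k(2k-1)\le\frac{15}{8}2^k$ for all $k\ge2$, with equality at $k=3$. Therefore
\[ \frac{4\om^{-k}}{m}=\frac{4(1-\be)^{k-1}}{2^k\be}<\frac{8k}{3\cdot2^k}\cdot\frac25\le\frac{2}{2k-1}. \]
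The last two displays give (ii), and the proof of Theorem~\ref{thm:main} is complete. \qed

\subsection{The pair (7,2)}
Finally, we prove Proposition~\ref{prop:false}, which is not used above. Here $s=1$ and $\be=3/4$. It suffices to find a set $U$ with $|U|\le N/4$ and $e[U]>2|U|$, since then \eqref{eq:out} fails for any $A$ disjoint from $U$. We use the Gaussian construction of Cs\'oka, Gerencs\'er, Harangi and Vir\'ag \cite{CGHV}, which Lyons \cite{L} applied to bisections.

For each fixed $n$, a.a.s.~all but $o(N)$ vertices of $\Gc_{N,7}$ have a tree as their $(n+1)$-neighborhood \cite{W}. Fix such a graph, attach independent standard normal variables $\xi_w$ to its vertices, and put
\[ Z_v=\Big(1+\frac{7n}{6}\Big)^{-1/2}\sum_{w:\,\operatorname{dist}(v,w)\le n}6^{-\operatorname{dist}(v,w)/2}\,\xi_w,\qquad U=\{v: Z_v>0.68\}. \]
For all but $o(N)$ edges $vv'$, the variables $Z_v$ and $Z_{v'}$ are standard normal with correlation
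\[ \rho=\frac{2n/\sqrt6}{1+7n/6}. \]
As $n\to\infty$ this tends to $2\sqrt6/7>0.69$, so we can fix $n$ with $\arcsin\rho>0.76$.

For such an edge let $x=\Pb(v\in U)=0.248\ldots$ and $q=\Pb(v,v'\in U)$. The classical formula for bivariate normal tails \cite{P} gives
\[ q-x^2=\frac{1}{2\pi}\int_0^{\arcsin\rho}\exp\left(-\frac{0.68^2}{1+\sin\varphi}\right)d\varphi . \]
The integrand is increasing, and it exceeds $0.629$ at $\varphi=0$ and $0.699$ at $\varphi=0.3$. Using $x<1/4$, we get
\[ q-x^2>\frac{0.3\cdot0.629+0.46\cdot0.699}{2\pi}>0.081>\frac{9}{112}>x\left(\frac47-x\right), \]
that is, $7q/2>2x$.

Both $|U|$ and $e[U]$ have variance $O(N)$, since each $Z_v$ depends only on a ball of bounded size. By Chebyshev's inequality, some outcome has $|U|=xN+o(N)$ and $e[U]=7qN/2+o(N)$. For large $N$ this set has the required properties. \qed

\end{document}
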